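# Runge approximation and global solvability for fully nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Runge approximation property for uniformly elliptic equations $F(D^2u)=f$ in dimension $n\ge2$. For *every* such $F$, we prove that viscosity solutions on a convex open set are locally uniform limits of solutions on any larger convex open set. On convex open sets the equation is also solvable for every continuous $f$, with *no* growth condition. If $F$ is rotation invariant, or if $n=2$, we obtain the complete Lax–Malgrange theorem on arbitrary open sets and a version with partial boundary data. The operator need not be convex, differentiable or homogeneous, and unique continuation is used only in the plane.

## 1. Introduction

This article poses two classical questions in the fully nonlinear setting. Can local solutions of an elliptic equation be approximated by global ones? Can the equation be solved on an open set when the right hand side grows arbitrarily? Our first main result answers both questions affirmatively on convex sets for *every* uniformly elliptic operator $F(D^2u)$ (see Theorem 1.1). Our second main result concerns *arbitrary* open sets and shows that, for rotation invariant operators, the only obstruction to approximation is topological (see Theorem 1.2). Both rest on a Lusin type theorem for equations in two variables.

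**The linear problem.** Let $L$ be a second order elliptic operator with smooth real coefficients on an open set $\Omega\subset\mathbb R^n$. By the work of Lax [Lax56] and Malgrange [Mal56], $L$ maps $C^\infty(\Omega)$ onto itself. Moreover, if $\omega\subset\Omega$ is open and $\Omega\setminus\omega$ has no compact component, then solutions of $Lu=0$ in $\omega$ are locally uniform limits of solutions in $\Omega$.

The proof uses duality to reduce approximation to unique continuation for the adjoint operator. We refer to [Nar68, Section 3.10] for an exposition and to [RS19] for quantitative versions. Regularity of the coefficients matters: for $n\geq3$, unique continuation already fails for Hölder coefficients [Pli63, Mil74].

**The fully nonlinear problem.** Let $n\geq 2$ and let $\mathcal S^n$ be the space of real symmetric matrices. We consider
$$F(D^2u)=f,\tag{1.1}$$
where $f$ is continuous and $F:\mathcal S^n\to\mathbb R$ satisfies, for some $0<\lambda\le\Lambda$,
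$$\lambda\operatorname{tr}N\le F(M+N)-F(M)\le\Lambda\operatorname{tr}N\quad\text{for } M,N\in\mathcal S^n,\ N\ge0.\tag{1.2}$$
Condition (1.2) is assumed throughout, and a *solution* is always a continuous viscosity solution. This class contains all uniformly elliptic Bellman and Isaacs equations with constant coefficients.

The linear argument does not carry over. There is no superposition principle, solutions need not be $C^2$ even for rotation invariant $F$ [NV11], and the linearized equations have merely measurable coefficients. The unique continuation theorem of Armstrong and Silvestre [AS11] requires additional smoothness of $F$.

### 1.1. The main results

We begin with the result which holds for all operators.

**Theorem 1.1 (Convex sets).** *Let $\Omega\subset\mathbb R^n$ be open and convex, and let $f\in C(\Omega)$.*

*(a) Equation (1.1) has a solution in $\Omega$.*

*(b) If $\omega\subset\Omega$ is open and convex, every solution in $\omega$ is a locally uniform limit of solutions in $\Omega$.*

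In particular, every solution of $F(D^2u)=0$ in a ball is a locally uniform limit of *entire* solutions.

For general open sets we assume that
$$n=2\qquad\text{or}\qquad \sup_{M\in\mathcal S^n,\ O\in O(n)}|F(O^TMO)-F(M)|<\infty.\tag{1.3}$$
This covers the Pucci operators, all other uniformly elliptic functions of the eigenvalues, and their bounded perturbations.

**Theorem 1.2 (Runge pairs).** *Assume (1.3). Let $\Omega\subset\mathbb R^n$ be open and $f\in C(\Omega)$. Then (1.1) has a solution in $\Omega$. For an open set $\omega\subset\Omega$ the following are equivalent.*

*(i) Every solution in $\omega$ is a locally uniform limit of solutions in $\Omega$.*

*(ii) The set $\Omega\setminus\omega$ has no compact connected component.*

We deduce this from a statement on bounded domains, in the form that is used in inverse problems and control theory.

**Theorem 1.3 (Partial boundary data).** *Assume (1.3). Let $\Omega$ be a bounded smooth open set, $\Gamma\subset\partial\Omega$ relatively open, $f\in C(\overline\Omega)$ and $g\in C^\infty(\partial\Omega)$. Let $K\subset\Omega$ be a compact set such that every component of $\overline\Omega\setminus K$ meets $\Gamma$, and let $u$ be a solution near $K$. Then for each $\epsilon>0$ there is $h\in C_c^\infty(\Gamma)$ such that the solution $v$ in $\Omega$ with boundary values $g+h$ satisfies $|v-u|<\epsilon$ on $K$.*

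**Remark 1.4.** By interior estimates, the convergence in Theorems 1.1 and 1.2 also holds in $C^1_{loc}$. Our method gives no growth bounds for the approximating solutions. We do not know whether (1.3) can be omitted in Theorems 1.2 and 1.3.

We now compare these statements with earlier work. For certain semilinear equations with a monotone nonlinearity, a Runge theorem was obtained by a homotopy method in [Man85]. The closest result is the recent theorem of Pellegrino and Teixeira [PT26] for the $p$-Laplacian. Their proof is variational and linearizes around rapidly growing homogeneous solutions, and it also yields approximants of polynomial growth. Equation (1.1) has in general neither a variational structure nor homogeneity, and we argue differently.

For fully nonlinear equations, Runge approximation has been applied to the *linearized* equation [LLW26]. Entire solutions for data of arbitrary growth have been constructed in the presence of a superlinear absorption term [EFQ10, GKLV16], following Brezis [Bre84]. To our knowledge, Theorems 1.1–1.3 are the first results of their kind for (1.1) itself, even for the Pucci operators.

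The idea is to recover a linear structure. In the plane we construct functions whose Hessian takes prescribed values outside a thin set, while the operator stays *bounded* on most of that set. Such functions can be superposed, since bounded errors on thin sets are negligible in the Aleksandrov–Bakelman–Pucci estimate. Their prescribed Hessians therefore form a linear space, to which we apply duality.

### 1.2. Outline of the article

Section 2 reduces the theorems to the construction of approximate solutions. Section 3 contains the planar theory. Theorem 1.1 is proved in Section 4, and Theorems 1.3 and 1.2 in Section 5. The Appendix supplies the planar unique continuation result.

## 2. The equation and its approximate solutions

### 2.1. Preliminaries

By (1.2), $F$ is globally Lipschitz. Mollifying it, we obtain a smooth operator $F_1$ which satisfies (1.2) and for which $F-F_1$ is bounded. If $n\ge3$ and (1.3) holds, we also set
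$$F_0(M):=\int_{O(n)}F_1(O^TMO)\,dO,$$
with the normalized Haar measure. Then $F_0$ is smooth and rotation invariant, it satisfies (1.2), and $F-F_0$ is bounded.

Let $\mathcal M^+(M)=\Lambda\operatorname{tr}M^+-\lambda\operatorname{tr}M^-$. We use the following standard facts from [CC95, CIL92], and from [SS14] for boundary regularity.

**Proposition 2.1.** *Let $\Omega$ be a bounded smooth open set and $f,\tilde f\in C(\overline\Omega)$.*

*(a) Let $u,v\in C(\overline\Omega)$ satisfy $F(D^2u)\ge f$ and $F(D^2v)\le\tilde f$ in the viscosity sense. Then $\mathcal M^+(D^2(u-v))\ge f-\tilde f$ in the viscosity sense, and*
$$\sup_\Omega(u-v)\le\sup_{\partial\Omega}(u-v)^++C\|(\tilde f-f)^+\|_{L^n(\Omega)},$$
*where $C=C(n,\lambda,\Lambda,\Omega)$. If $\Omega$ is connected, $f\ge\tilde f$ and $u-v$ attains its maximum in $\Omega$, then $u-v$ is constant.*

*(b) For continuous boundary data, (1.1) has a unique solution in $C(\overline\Omega)$. For smooth boundary data it belongs to $C^1(\overline\Omega)$.*

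*(c) Locally uniform limits of solutions are solutions.*

### 2.2. From approximate to exact solutions

Let $E\subset\mathbb R^n$ be bounded and measurable, and let $\mathcal T\subset C^\infty(\mathbb R^n)$ be a linear subspace. The property which we aim for is
$$\inf_{\phi\in\mathcal T}\|F(A+D^2\phi)-f\|_{L^n(E)}=0\quad\text{for all } A\in L^n(E;\mathcal S^n),\ f\in L^n(E).\tag{2.1}$$

**Lemma 2.2.** *Let $\Omega_0\Subset\Omega$ be bounded smooth open sets. Assume that (2.1) holds with $E=\Omega\setminus\overline\Omega_0$, and that each $\phi\in\mathcal T$ vanishes near $\overline\Omega_0$. Let $f\in C(\overline\Omega)$ and $g\in C^\infty(\partial\Omega)$, and let $u\in C(\overline\Omega_0)$ be a solution in $\Omega_0$. Then for each $\epsilon>0$ there is $\phi\in\mathcal T$ such that the solution $v$ in $\Omega$ with boundary values $g+\phi$ satisfies $|v-u|<\epsilon$ on $\overline\Omega_0$.*

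*Proof.* Let $\delta>0$. Let $u_1\in C^1(\overline\Omega_0)$ be a solution whose boundary values are smooth and $\delta$-close to those of $u$. By comparison, $|u_1-u|\le\delta$. With $\nu$ the outer normal of $\Omega_0$, choose $w\in C^\infty(\mathbb R^n)$ such that
$$w=u_1\ \text{ and }\ |\partial_\nu w-\partial_\nu u_1|<\delta\ \text{ on }\partial\Omega_0,\qquad w=g\ \text{ on }\partial\Omega.$$
By (2.1) there is $\phi\in\mathcal T$ with $\|F(D^2(w+\phi))-f\|_{L^n(E)}<\delta$. Multiplying the modulus of this residual by a cut-off function, we obtain $0\le r\in C(\overline\Omega)$ which dominates it on $E$ and has $\|r\|_{L^n(\Omega)}<\delta$. Set $\tilde u=u_1$ on $\overline\Omega_0$ and $\tilde u=w+\phi$ elsewhere.

Let $d\in C_c^\infty(\mathbb R^n)$ agree near $\partial\Omega_0$ with the signed distance, taken positive outside $\Omega_0$. Fix $k$ so large that
$$\kappa:=d\,\mathbf 1_{\mathbb R^n\setminus\Omega_0}+k|x|^2$$
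satisfies $D^2\kappa\ge0$ off $\partial\Omega_0$. The function $\kappa$ does not depend on $\delta$.

Off $\partial\Omega_0$ we have $F(D^2(\tilde u+\delta\kappa))\ge f-r$ in the viscosity sense. Across $\partial\Omega_0$ the normal derivative of $\tilde u+\delta\kappa$ has a strictly positive jump, so no $C^2$ function touches it from above there. The inequality therefore holds in all of $\Omega$. In the same way, $F(D^2(\tilde u-\delta\kappa))\le f+r$.

Let $v$ be the solution with boundary values $\tilde u=g+\phi$. Proposition 2.1(a) gives $|v-\tilde u|\le C\delta$ with $C$ independent of $\delta$. It remains to take $\delta$ small. ∎

To pass to arbitrary open sets we use the Mittag-Leffler procedure.

**Lemma 2.3.** *Let $K_0\subset K_1\subset\dots$ be compact subsets of $\Omega$ whose interiors cover $\Omega$. Assume that for every $j$, each solution near $K_j$ is a uniform limit on $K_j$ of solutions near $K_{j+1}$. Then each solution near $K_0$ is a uniform limit on $K_0$ of solutions in $\Omega$.*

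*Proof.* Starting from the given solution $u_0$, choose solutions $u_{j+1}$ near $K_{j+1}$ with $|u_{j+1}-u_j|<2^{-j-1}\epsilon$ on $K_j$. They converge locally uniformly to a solution in $\Omega$ which is $\epsilon$-close to $u_0$ on $K_0$. ∎

Solutions near a point exist by Proposition 2.1(b). Hence, if $K_0$ is a point, the lemma also produces a solution in $\Omega$.

### 2.3. Admissible increments

The following notion replaces the superposition principle.

**Definition 2.4.** A field $P\in L^n(E;\mathcal S^n)$ is *admissible* for $(E,\mathcal T)$ if
$$\inf_{\phi\in\mathcal T}\|F(A+D^2\phi)-F(A+P)\|_{L^n(E)}=0\quad\text{for all }A\in L^n(E;\mathcal S^n).$$

We stress that $P$ need not be a Hessian.

**Lemma 2.5.** *(a) Finite sums and $L^n$ limits of admissible fields are admissible.*

*(b) Let $P\in L^n(E;\mathcal S^n)$. Assume that there are $\phi_k\in\mathcal T$ such that the sets $Z_k=\{x\in E: D^2\phi_k\ne P\}$ satisfy $|Z_k|\to0$, and $\sup_k\|F(D^2\phi_k)\|_{L^\infty(E)}<\infty$. Then $P$ is admissible.*

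*(c) Let $\mathcal Y$ be a family of sets whose indicator functions span a dense subspace of $L^n(E)$. If $c\mathbf 1_YI$ is admissible for all $c\in\mathbb R$ and $Y\in\mathcal Y$, then (2.1) holds.*

*Proof.* (a) Let $P_1,P_2$ be admissible. First choose $\phi_1\in\mathcal T$ with
$$\|F(A+P_2+D^2\phi_1)-F(A+P_2+P_1)\|_{L^n(E)}<\epsilon.$$
Then apply the admissibility of $P_2$ to the field $A+D^2\phi_1$. This gives $\phi_2\in\mathcal T$ with
$$\|F(A+D^2\phi_1+D^2\phi_2)-F(A+D^2\phi_1+P_2)\|_{L^n(E)}<\epsilon.$$
Thus $P_1+P_2$ is admissible. Limits are admissible because $F$ is Lipschitz.

(b) The difference $F(A+D^2\phi_k)-F(A+P)$ vanishes off $Z_k$. On $Z_k$ its modulus is at most
$$|F(D^2\phi_k)|+|F(0)|+C(|A|+|P|).$$
Its $L^n$ norm therefore tends to zero.

(c) By (a), $c(x)I$ is admissible for every $c\in L^n(E)$. By (1.2), the equation $F(A(x)+c(x)I)=f(x)$ has a unique solution $c(x)$. It is measurable, and $|c|\le|F(A)-f|/(n\lambda)$, so $c\in L^n(E)$. ∎

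## 3. Approximation property in the plane

Throughout this section $\mathbb D\subset\mathbb R^2$ is an open disc and $\mathcal X=H^2(\mathbb D)\cap H^1_0(\mathbb D)$.

### 3.1. Linear equations with measurable coefficients

Given $\beta>0$, let $\mathcal L$ be the class of operators $L=a:D^2+b\cdot\nabla$ with measurable coefficients on $\mathbb D$ such that $a=a^T$, $\lambda I\le a\le\Lambda I$ and $|b|\le\beta$. Each $L\in\mathcal L$ is an isomorphism from $\mathcal X$ onto $L^2(\mathbb D)$, and
$$\|\xi\|_{H^2(\mathbb D)}\le C_0\|L\xi\|_{L^2(\mathbb D)}\quad\text{for }\xi\in\mathcal X,\tag{3.1}$$
where $C_0=C_0(\lambda,\Lambda,\beta,\mathbb D)$.

This is classical [Tal66]. Indeed, in the plane
$$\frac{\lambda^2}{\Lambda^2}|M|^2\le\frac{(a:M)^2}{\lambda^2}-2\det M,$$
and $\int_{\mathbb D}\det D^2\xi\ge0$ for $\xi\in\mathcal X$. Interpolation and Aleksandrov's estimate [GT01, Theorem 9.1] then give (3.1), and the method of continuity gives surjectivity.

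We need a form of unique continuation for the adjoint operators which is uniform over $\mathcal L$. It is proved in the Appendix.

**Lemma 3.1.** *Let $V\subset\mathbb D$ be open and connected, and let $B\subset V$ be an open disc. Let $L_k\in\mathcal L$ have smooth coefficients, and let $\psi_k$ be bounded in $L^2(V)$ with $L_k^*\psi_k=0$ in $V$. If $\psi_k\to0$ in $L^2(B)$, then $\psi_k\to0$ in $L^2_{loc}(V)$.*

Duality, in the spirit of [Lax56, RS19], turns this into an approximation result with uniform cost.

**Lemma 3.2.** *Let $V\Subset\mathbb D$ be open and connected, $B\Subset V$ an open disc, $g\in C_c^\infty(V)$ and $\eta>0$. There is a constant $C_\eta$ such that for every $L\in\mathcal L$ one can find $\xi\in\mathcal X$ with*
$$L\xi=g\ \text{ in }\mathbb D\setminus B,\qquad\|\xi\|_{L^2(\mathbb D\setminus V)}\le\eta,\qquad\|\xi\|_{H^2(\mathbb D)}\le C_\eta.$$

*Proof.* There is a constant $C_1$ such that
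$$\Big|\int g\psi\Big|\le\frac{\eta}{C_0}\|\psi\|_{L^2(V)}+C_1\|\psi\|_{L^2(B)}\tag{3.2}$$
whenever $L\in\mathcal L$ has smooth coefficients and $\psi\in L^2(V)$ solves $L^*\psi=0$ in $V$. Otherwise we would find $L_k$ and $\psi_k$ with $\|\psi_k\|_{L^2(V)}=1$, $\|\psi_k\|_{L^2(B)}\to0$ and $|\int g\psi_k|>\eta/C_0$, contradicting Lemma 3.1.

Assume first that $L$ has smooth coefficients, and define
$$\mathcal R:L^2(\mathbb D)\to L^2(\mathbb D\setminus V),\qquad \mathcal Rh=(L^{-1}h)|_{\mathbb D\setminus V}.$$
For $\ell\in L^2(\mathbb D\setminus V)$ put $\psi=\mathcal R^*\ell$. Then $\|\psi\|_{L^2}\le C_0\|\ell\|_{L^2}$. Also $L^*\psi=0$ in $V$, since $\mathcal RL\varphi=0$ for $\varphi\in C_c^\infty(V)$. By (3.2),
$$(\mathcal Rg,\ell)\le\eta\|\ell\|_{L^2}+C_1\|\mathcal R^*\ell\|_{L^2(B)}.$$
The right hand side is the support function of the weakly compact convex set
$$\{\mathcal Rh+e:\ h\in L^2(B),\ \|h\|_{L^2}\le C_1,\ \|e\|_{L^2(\mathbb D\setminus V)}\le\eta\}.$$
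By the Hahn–Banach theorem, $\mathcal Rg=\mathcal Rh+e$ for some such $h,e$. The function $\xi=L^{-1}(g-h)$ has the required properties, with $C_\eta=C_0(\|g\|_{L^2}+C_1)$.

For general $L$, mollification gives smooth $L_k\in\mathcal L$ whose coefficients converge boundedly almost everywhere to those of $L$. A subsequence of the corresponding $\xi_k$ converges weakly in $\mathcal X$ to some $\xi$. Then $L_k\xi_k\rightharpoonup L\xi$ in $L^2$, and all three properties pass to the limit. ∎

### 3.2. Nonlinear equations

Let $G(z,p,X)$ be smooth on $\overline{\mathbb D}\times\mathbb R^2\times\mathcal S^2$ and satisfy, for some $\beta>0$,
$$G(z,0,0)=0,\quad\lambda I\le G_X\le\Lambda I,\quad|G_p|\le\beta,\quad|G_z|\le\beta(1+|p|+|X|).\tag{3.3}$$
We write $G[\phi]=G(z,\nabla\phi,D^2\phi)$. By the fundamental theorem of calculus,
$$G[\phi]-G[\tilde\phi]=L(\phi-\tilde\phi)\quad\text{for some }L\in\mathcal L.\tag{3.4}$$

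We use two consequences of Nirenberg's estimate in two variables ([Nir53]; see [GT01, Section 17.3]).

- For $g\in C^\infty(\overline{\mathbb D})$, the problem $G[\phi]=g$, $\phi|_{\partial\mathbb D}=0$ has a solution in $C^2(\overline{\mathbb D})\cap C^\infty(\mathbb D)$.
- A locally bounded family of smooth solutions of $G[\phi]=0$ on an open set is locally bounded in $C^{2,\alpha}$ for some $\alpha>0$.

As in [Man85], we pass from the linear to the nonlinear equation by continuation. We carry this out with Ekeland's variational principle [Eke74].

**Proposition 3.3.** *Let $G$ satisfy (3.3). Let $V\Subset\mathbb D$ be open and connected, $B\Subset V$ an open disc, $g\in C_c^\infty(V)$ and $\epsilon>0$. Then there is $\phi\in C_c^\infty(V)$ with $|G[\phi]-g|\le\epsilon$ on $\mathbb D\setminus B$.*

*Proof.* Fix a connected open set $V'$ with $\overline B\cup\operatorname{supp}g\subset V'\Subset V$, and let $\eta>0$.

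*Step 1: Continuation.* On $[0,1]\times\mathcal X$ consider the continuous non-negative functional
$$\mathcal J(t,\phi)=\|G[\phi]-tg\|_{L^2(\mathbb D\setminus B)}+\|\phi\|_{L^2(\mathbb D\setminus V')}+2\eta(1-t).$$
Let $C_\eta$ be the constant of Lemma 3.2 for $V'$, and fix $0<\sigma<\eta/(1+C_\eta)$. Ekeland's principle gives a point $(t,\phi)$ with $\mathcal J(t,\phi)\le\mathcal J(0,0)=2\eta$ and
$$\mathcal J(t',\phi')\ge\mathcal J(t,\phi)-\sigma\big(|t'-t|+\|\phi'-\phi\|_{H^2}\big)\quad\text{for all }(t',\phi').\tag{3.5}$$

Suppose that $t<1$. Let $L\in\mathcal L$ be the linearization of $G$ at $\phi$, and let $\xi$ be given by Lemma 3.2. By dominated convergence,
$$G[\phi+s\xi]=G[\phi]+sL\xi+o(s)\quad\text{in }L^2(\mathbb D).$$
Since $L\xi=g$ off $B$, it follows that
$$\mathcal J(t+s,\phi+s\xi)\le\mathcal J(t,\phi)+s\eta-2s\eta+o(s)\quad\text{as }s\downarrow0.$$
Together with (3.5) this gives $\eta\le\sigma(1+C_\eta)$, a contradiction. Hence $t=1$, and
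$$\|G[\phi]-g\|_{L^2(\mathbb D\setminus B)}+\|\phi\|_{L^2(\mathbb D\setminus V')}\le2\eta.$$

*Step 2: A smooth solution.* Choose $h\in C_c^\infty(B)$ with $\|G[\phi]-g-h\|_{L^2(\mathbb D)}\le3\eta$. Let $\phi_\eta$ be the classical solution of $G[\phi_\eta]=g+h$ with zero boundary values. By (3.4) and (3.1), $\|\phi_\eta-\phi\|_{H^2}\le3C_0\eta$. Thus $\phi_\eta\to0$ in $L^2(\mathbb D\setminus V')$ as $\eta\to0$.

In $\mathcal O=\mathbb D\setminus\overline{V'}$ we have $G[\phi_\eta]=0=G[0]$. By (3.4) and the local maximum principle [GT01, Theorem 9.20], $\phi_\eta\to0$ locally uniformly in $\mathcal O$. The interior $C^{2,\alpha}$ bound improves this to convergence in $C^2_{loc}(\mathcal O)$.

*Step 3: Cutting off.* Let $\chi\in C_c^\infty(V)$ equal $1$ on an open neighbourhood $V''$ of $\overline{V'}$. On $V''\setminus B$ and off $\operatorname{supp}\chi$ we have $G[\chi\phi_\eta]=g$. On the compact set $\operatorname{supp}\chi\setminus V''\subset\mathcal O$ we have $g=0$, and $G[\chi\phi_\eta]\to0$ uniformly. Hence $\chi\phi_\eta$ is the desired function for small $\eta$. ∎

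### 3.3. A Lusin type theorem

The next result resembles Alberti's theorem on gradients [Alb91]. The additional feature is that the operator stays bounded on the exceptional set, except near one prescribed point.

**Proposition 3.4.** *Let $G$ satisfy (3.3) and let $q$ be a polynomial. Let $Q\subset\mathbb D$ be a non-empty compact convex set and $z_*\in\mathbb D\setminus Q$. Let $\Sigma$ be the segment from $z_*$ to its nearest point in $Q$, and put*
$$N_\delta=\{z\notin Q:\ \operatorname{dist}(z,Q\cup\Sigma)<\delta\}.$$
*Then $|N_\delta|\to0$ as $\delta\to0$. For all small $\delta>0$ there is $\Psi_\delta\in C_c^\infty(Q\cup N_\delta)$ such that $\Psi_\delta=q$ near $Q$ and*
$$|G[\Psi_\delta]|\le1+\sup_{\mathbb D}|G[q]|\quad\text{on }\mathbb D\setminus B_\delta(z_*).$$

*Proof.* The sets $N_\delta$ decrease to the null set $\Sigma\setminus Q$, which gives the first claim.

The collar $\{0<\operatorname{dist}(\cdot,Q)<\delta\}$ is connected, since $Q$ is convex and compact. Any other point of $N_\delta$ can be joined to the collar within $N_\delta$: move straight to the nearest point of $\Sigma$, then along $\Sigma$, and stop before reaching $Q$. Thus $N_\delta$ is open and connected. For small $\delta$ we also have $B_{\delta/2}(z_*)\Subset N_\delta\Subset\mathbb D$.

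Choose a smooth function $0\le\zeta\le1$ which equals $1$ near $Q$ and is compactly supported in $\{\operatorname{dist}(\cdot,Q)<\delta\}$. Put $\Psi^0=\zeta q$ and
$$\widetilde G(z,p,X)=G(z,\nabla\Psi^0+p,D^2\Psi^0+X)-G[\Psi^0],\qquad g=\zeta G[q]-G[\Psi^0].$$
Then $\widetilde G$ satisfies (3.3) with a new $\beta$, and $g\in C_c^\infty(N_\delta)$. Proposition 3.3 yields $\phi\in C_c^\infty(N_\delta)$ with $|\widetilde G[\phi]-g|\le1$ off $B_{\delta/2}(z_*)$. For $\Psi_\delta=\Psi^0+\phi$ this inequality reads $|G[\Psi_\delta]-\zeta G[q]|\le1$. ∎

## 4. Convex sets

For general $F$ we lift the functions of Proposition 3.4 to $\mathbb R^n$ by translation invariance.

**Proposition 4.1.** *Let $\Omega_0\subset\mathbb R^n$ be non-empty, bounded, open and convex. Let $E\subset\mathbb R^n\setminus\overline\Omega_0$ be bounded and measurable, and let $\mathcal T$ be the space of smooth functions vanishing near $\overline\Omega_0$. Then (2.1) holds.*

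*Proof.* Fix $R$ with $E\subset B_R(0)$. We apply Lemma 2.5(c) to the family of closed half-spaces disjoint from $\overline\Omega_0$.

*Step 1: Admissibility.* Let $Y=\{x\cdot e_1\ge s\}$ be such a half-space, where $e_1,\dots,e_n$ is an orthonormal basis. We may assume $s<R$, since otherwise $Y\cap E=\emptyset$. Fix $j\in\{2,\dots,n\}$ and $c\in\mathbb R$, and set
$$\pi x=(x\cdot e_1,\,x\cdot e_j),\qquad G(X)=F_1(\pi^TX\pi)-F_1(0).$$
This operator satisfies (3.3). Apply Proposition 3.4 in a large disc with
$$Q=[s,R]\times[-R,R],\qquad z_*=(R+2,0),\qquad q=\tfrac c2z_1^2\ \text{ or }\ q=\tfrac c2z_2^2,$$
and put $\phi_\delta=\Psi_\delta\circ\pi$.

The function $\phi_\delta$ is supported in $\{x\cdot e_1\ge s-\delta\}$, so it belongs to $\mathcal T$ for small $\delta$. On $E\setminus\pi^{-1}(N_\delta)$, its Hessian equals $c\mathbf 1_Y\,e_1\otimes e_1$ or $c\mathbf 1_Y\,e_j\otimes e_j$, according to the choice of $q$. Moreover, $|E\cap\pi^{-1}(N_\delta)|\to0$.

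Since $\pi(E)$ does not meet $B_\delta(z_*)$, the functions
$$F_1(D^2\phi_\delta)=F_1(0)+G[\Psi_\delta]\circ\pi$$
are bounded on $E$ uniformly in $\delta$. Hence so are the functions $F(D^2\phi_\delta)$. By Lemma 2.5(b), $c\mathbf 1_Y\,e_i\otimes e_i$ is admissible for each $i$. By Lemma 2.5(a), so is $c\mathbf 1_YI$.

*Step 2: Density.* Let $\psi\in L^{n/(n-1)}(E)$, extended by zero, have integral zero over all these half-spaces. Let $\psi_\tau$ be its mollification at scale $\tau$, and let $K_\tau$ be the closed $\tau$-neighbourhood of $\overline\Omega_0$.

Then $\psi_\tau$ has integral zero over every closed half-space disjoint from $K_\tau$. Differentiating with respect to $s$, we see that its integral vanishes over every hyperplane disjoint from $K_\tau$.

Helgason's support theorem [Hel99, Chapter I, §2] states that a compactly supported continuous function with this property vanishes outside the compact convex set $K_\tau$. Letting $\tau\to0$ gives $\psi=0$ on $E$. By the Hahn–Banach theorem, the functions $\mathbf 1_Y$ span a dense subspace of $L^n(E)$. ∎

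*Proof of Theorem 1.1.* Let $K_0\subset\Omega$ be non-empty, compact and convex. Choose compact convex sets $K_0\subset K_1\subset\dots\subset\Omega$ whose interiors cover $\Omega$.

Given a solution near $K_j$, choose a smooth convex open set $\Omega_0\supset K_j$ whose closure lies in the domain of this solution. Choose also a smooth open set $\Omega'\Subset\Omega$ containing $\overline\Omega_0\cup K_{j+1}$. Proposition 4.1 and Lemma 2.2 approximate the solution on $K_j$ by solutions in $\Omega'$.

Thus Lemma 2.3 applies. Taking $K_0$ to be a point proves (a). Letting $K_0$ exhaust $\omega$ proves (b). ∎

## 5. General open sets

Throughout this section we assume (1.3). We now lift planar functions by rotation, which produces compactly supported perturbations.

### 5.1. Auxiliary results

**Proposition 5.1.** *Let $U\subset\mathbb R^n$ be bounded, open and connected, and let $W\subset U$ be open and non-empty. Then (2.1) holds with $E=U\setminus W$ and $\mathcal T=C_c^\infty(U)$.*

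*Proof. Step 1: Two balls.* Assume first that $W\Subset U$ are balls. By Lebesgue's differentiation theorem and duality, the indicator functions of the balls $Y\Subset U\setminus\overline W$ span a dense subspace of $L^n(E)$. By Lemma 2.5(c), it suffices to show that $c\mathbf 1_YI$ is admissible for each such $Y$ and each $c\in\mathbb R$.

If $n=2$, apply Proposition 3.4 with $G(X)=F_1(X)-F_1(0)$, $Q=\overline Y$, $q=\frac c2|z|^2$ and $z_*$ the centre of $W$. The functions $\Psi_\delta$ then satisfy the hypotheses of Lemma 2.5(b).

Let $n\ge3$. Choose orthonormal coordinates $x=(x',x_n)$ such that $Y=B_r(0)$ and the centre of $W$ lies on the $x_n$-axis. Write $\pi(x)=(|x'|,x_n)=(\rho,t)$. If $\Psi$ is smooth and vanishes near $\{\rho=0\}$, then $D^2(\Psi\circ\pi)$ is orthogonally conjugate to $\operatorname{diag}(D^2\Psi,\rho^{-1}\Psi_\rho I_{n-2})$. Consequently,
$$F_0(D^2(\Psi\circ\pi))=F_0(0)+G[\Psi]\circ\pi,\tag{5.1}$$
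where
$$G((\rho,t),p,X):=F_0\big(\operatorname{diag}(X,\rho^{-1}p_1I_{n-2})\big)-F_0(0).$$
This operator satisfies (3.3) on every disc $\mathbb D\Subset\{\rho>0\}$.

Fix $0<\rho_0<r$ and a point $z_*\in\pi(W)$ with positive first coordinate. Put
$$Q=\{\rho\ge\rho_0,\ \rho^2+t^2\le r^2\},\qquad q=\tfrac c2(\rho^2+t^2).$$
The compact set $Q\cup\{z_*\}$ lies in some disc $\mathbb D\Subset\{\rho>0\}$. Let $\Psi_\delta$ be given by Proposition 3.4, and put $\phi_\delta=\Psi_\delta\circ\pi$.

The set $\pi^{-1}(Q\cup\Sigma)$ lies in the convex hull of $\overline Y\cup\overline W$, which is a compact subset of $U$. So for small $\delta$ we have $\phi_\delta\in C_c^\infty(U)$ and $\pi^{-1}(B_\delta(z_*))\subset W$. By (5.1) and the boundedness of $F-F_0$, the functions $F(D^2\phi_\delta)$ are bounded on $E$ uniformly in $\delta$.

Moreover, $D^2\phi_\delta=c\mathbf 1_{\pi^{-1}(Q)}I$ outside $\pi^{-1}(N_\delta)$, and the measure of the latter set tends to zero. By Lemma 2.5(b), $c\mathbf 1_{\pi^{-1}(Q)}I$ is admissible. Letting $\rho_0\to0$ and using Lemma 2.5(a), we find that $c\mathbf 1_YI$ is admissible.

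*Step 2: Chains of balls.* We now argue as in Runge's method of pushing poles. Extend $A$ and $f$ by zero to $U$, and let $\epsilon>0$. Choose open balls $U_1,\dots,U_m\subset U$ with connected union such that
$$U_m\subset W,\qquad\|F(A)-f\|_{L^n(U\setminus\bigcup_jU_j)}<\epsilon.$$
Number them by decreasing distance to $U_m$ in their intersection graph. Then for each $j<m$ there are $k>j$ and a ball $W_j\Subset U_j\cap U_k$.

For $j=1,\dots,m-1$ in turn, Step 1 gives $\phi_j\in C_c^\infty(U_j)$ with
$$\|F(A+D^2(\phi_1+\dots+\phi_j))-f\|_{L^n(U_j\setminus W_j)}<\epsilon/m.$$
The set $U_j\setminus\bigcup_{k>j}U_k$ is contained in $U_j\setminus W_j$, and the later functions $\phi_k$ vanish near it. For $j<m$, these sets together with $U\setminus\bigcup_jU_j$ cover $U\setminus U_m\supset E$. Hence $\phi=\sum_j\phi_j$ satisfies $\|F(A+D^2\phi)-f\|_{L^n(E)}<2\epsilon$. ∎

### 5.2. Proof of Theorem 1.3

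*Step 1: Choice of a neighbourhood.* Choose a smooth open set $\Omega_1\Subset\Omega$ which contains $K$ and whose closure lies in the domain of $u$. The set $\overline\Omega\setminus\Omega_1$ has finitely many components. Join each of them to $\Gamma$ by a path in $\overline\Omega\setminus K$, and let $Z$ be the union of $\overline\Omega\setminus\Omega_1$ and these paths. Then $Z$ is compact and disjoint from $K$, and each of its components meets $\Gamma$.

Take a smooth open set $\Omega_2$ with $K\subset\Omega_2\Subset\Omega\setminus Z$. Let $\Omega_0$ be the union of $\Omega_2$ and those components of $\overline\Omega\setminus\Omega_2$ which miss $Z$. Then $\Omega_0$ is smooth and open, and $K\subset\Omega_0\Subset\Omega_1$. Each component of $\overline\Omega\setminus\Omega_0$ contains a component of $Z$ and therefore meets $\Gamma$.

*Step 2: Conclusion.* Let $E_1,\dots,E_m$ be the components of $E=\Omega\setminus\overline\Omega_0$. Choose small, pairwise disjoint balls $B_i$, centred at points of $\Gamma\cap\overline E_i$, such that $B_i\cap\Omega\subset E_i$ and $B_i\cap\partial\Omega\subset\Gamma$.

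The sets $U_i=E_i\cup B_i$ are connected, pairwise disjoint and disjoint from $\overline\Omega_0$. Apply Proposition 5.1 to each $U_i$ with $W_i=B_i\setminus\overline\Omega$. This shows that (2.1) holds for $E$ and $\mathcal T=C_c^\infty(\bigcup_iU_i)$. Every $\phi\in\mathcal T$ satisfies $\phi|_{\partial\Omega}\in C_c^\infty(\Gamma)$, so Lemma 2.2 completes the proof. ∎

### 5.3. Proof of Theorem 1.2

For compact $K\subset\Omega$, let $\widehat K$ be the union of $K$ and the components of $\Omega\setminus K$ which are relatively compact in $\Omega$. The set $\widehat K$ is compact and equals its own hull [Nar68, Section 3.10].

*Step 1: Solvability.* Let $K_0=\widehat K_0$. Choose compact sets $K_0\subset K_1\subset\dots\subset\Omega$ with $K_j=\widehat K_j$ whose interiors cover $\Omega$. Let $\Omega_j\Subset\Omega$ be a smooth open set containing $K_{j+1}$.

A component of $\overline\Omega_j\setminus K_j$ which missed $\partial\Omega_j$ would be a relatively compact component of $\Omega\setminus K_j$, and there is none. Hence Theorem 1.3 applies with $\Gamma=\partial\Omega_j$. By Lemma 2.3, each solution near $K_0$ is a uniform limit on $K_0$ of solutions in $\Omega$. Taking $K_0$ to be a point gives the existence of a solution.

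*Step 2: (ii) implies (i).* Let $K\subset\omega$ be compact, and let $Y$ be a relatively compact component of $\Omega\setminus K$. Since $\partial Y\subset K$, the set $Y\setminus\omega=\overline Y\setminus\omega$ is compact and relatively open in $\Omega\setminus\omega$. If it were non-empty, it would contain a compact component of $\Omega\setminus\omega$. Thus $\widehat K\subset\omega$, and Step 1 with $K_0=\widehat K$ gives (i).

*Step 3: (i) implies (ii).* Suppose that (i) holds and that $\Omega\setminus\omega$ has a compact component. Since $\Omega\setminus\omega$ is locally compact, this component lies in a compact, relatively open subset $Z$ of $\Omega\setminus\omega$. Then $\omega\cup Z$ is open.

Fix $x_0\in Z$. Take a smooth open neighbourhood of $Z$ which is relatively compact in $\omega\cup Z$, and let $\Omega_0$ be its component containing $x_0$. Then $\partial\Omega_0\subset\omega$.

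Let $B\Subset\Omega_0$ be a ball centred at $x_0$, and let $0\le\gamma\in C_c(B)$ be non-zero. By Step 1 there is a solution $u$ of $F(D^2u)=f+\gamma$ in $\Omega$. It solves (1.1) in $\Omega\setminus\overline B$.

The set $\overline B\setminus\{x_0\}$ is connected and not compact. By Step 2, $u$ is therefore a locally uniform limit in $\Omega\setminus\overline B$ of solutions of (1.1) in $\Omega\setminus\{x_0\}\supset\omega$. Combining this with (i), we obtain solutions $v_k$ of (1.1) in $\Omega$ which converge to $u$ uniformly near $\partial\Omega_0$.

By comparison, $v_k$ converges uniformly on $\overline\Omega_0$ to a solution $v$ of (1.1), and $v=u$ near $\partial\Omega_0$. Proposition 2.1(a) gives first $u\le v$, then $u=v$ in $\Omega_0$, and finally $0=\mathcal M^+(0)\ge\gamma$. This is a contradiction. ∎

## Appendix A. Unique continuation for the planar adjoint equation

We prove Lemma 3.1 by associating a quasiregular map with each adjoint solution, in the tradition of Bers and Nirenberg [BN55]. We use three facts about planar quasiregular maps of uniformly bounded distortion [AIM09, Chapter 5].

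- Weak $H^1$ limits of such maps are quasiregular.
- A quasiregular map on a connected open set is constant or open.
- The Caccioppoli inequality $\|D\Phi\|_{L^2(B_{r/2})}\le Cr^{-1}\|\Phi\|_{L^2(B_r)}$ holds.

Let $V_0$ be the set of points of $V$ having a neighbourhood on which $\psi_k\to0$ in $L^2$. It is open and contains $B$. Since $V$ is connected, it suffices to show that each $z_0\in V\cap\overline V_0$ belongs to $V_0$.

Write $B_r=B_r(z_0)$, with $B_{2r}\Subset V$. The functions $\psi_k$ are smooth by elliptic regularity. We omit the index $k$ where possible, and all constants are independent of $k$.

*Step 1: Two solutions with independent gradients.* For $i=1,2$ solve $Ly_i=0$ in $B_{2r}$ with $y_i=z_i$ on the boundary. Then $w_i=y_i-z_i$ satisfies $Lw_i=-b_i$, so $|w_i|\le Cr^2$ by the maximum principle.

We apply the planar interior $C^{1,\alpha}$ estimate [GT01, Theorem 12.4], absorbing the drift term by interpolation for small $r$. This gives $|\nabla w_i|\le Cr$ on $B_r$. Fix $r$ so small that $y=(y_1,y_2)$ satisfies $\|Dy-I\|\le\frac12$ on $B_r$.

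*Step 2: The quasiregular map.* Let $J$ be the rotation by $\pi/2$. The equation $L^*\psi=0$ says that the field $\operatorname{div}(\psi a)-\psi b$ is divergence free. Hence there is a function $\theta$ on $B_r$ with
$$\operatorname{div}(\psi a)-\psi b=J\nabla\theta.\tag{A.1}$$
Using $Ly_i=0$, we compute
$$\operatorname{div}(\psi a\nabla y_i)=J\nabla\theta\cdot\nabla y_i=-\operatorname{div}(\theta J\nabla y_i).$$
So there is a map $\Phi=(\Phi^1,\Phi^2)$ on $B_r$ with $J\nabla\Phi^i=(\psi a+\theta J)\nabla y_i$. Taking determinants gives
$$\det D\Phi=(\psi^2\det a+\theta^2)\det Dy.$$
It follows that
$$C^{-1}(\psi^2+\theta^2)\le\det D\Phi\le|D\Phi|^2\le C(\psi^2+\theta^2).\tag{A.2}$$
In particular, the maps $\Phi_k$ are quasiregular with uniformly bounded distortion.

*Step 3: Compactness.* Choose a disc $B'\subset B_r$ on which $\psi_k\to0$ in $L^2$, and normalize $\theta_k$ and $\Phi_k$ to have mean zero on $B'$. On any disc $B''\subset B_r$, Nečas' inequality [Neč66] and (A.1) give
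$$\|\theta-(\theta)_{B''}\|_{L^2(B'')}\le C\|\nabla\theta\|_{H^{-1}(B'')}\le C\|\psi\|_{L^2(B'')},$$
where $(\theta)_{B''}$ denotes the mean and $C$ depends on $B''$.

Taking $B''=B'$ and $B''=B_r$, we find that $\theta_k\to0$ in $L^2(B')$ and that $\theta_k$ is bounded in $L^2(B_r)$. By (A.2) and Poincaré's inequality, $\Phi_k$ is bounded in $H^1(B_r)$ and tends to zero in $H^1(B')$.

Every weak limit point of $\Phi_k$ is quasiregular and vanishes on $B'$, so it vanishes identically. By Rellich's theorem, $\Phi_k\to0$ in $L^2(B_r)$. The Caccioppoli inequality and (A.2) now yield $\psi_k\to0$ in $L^2(B_{r/2})$. Hence $z_0\in V_0$. ∎

## References

[AIM09] K. Astala, T. Iwaniec and G. Martin. *Elliptic partial differential equations and quasiconformal mappings in the plane*. Princeton University Press, 2009.

[Alb91] G. Alberti. A Lusin type theorem for gradients. *J. Funct. Anal.* 100 (1991), 110–118.

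[AS11] S. N. Armstrong and L. Silvestre. Unique continuation for fully nonlinear elliptic equations. *Math. Res. Lett.* 18 (2011), 921–926.

[BN55] L. Bers and L. Nirenberg. On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications. In *Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali, Trieste*, Cremonese, 1955.

[Bre84] H. Brezis. Semilinear equations in $\mathbb R^N$ without condition at infinity. *Appl. Math. Optim.* 12 (1984), 271–282.

[CC95] L. A. Caffarelli and X. Cabré. *Fully nonlinear elliptic equations*. American Mathematical Society, 1995.

[CIL92] M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[EFQ10] M. J. Esteban, P. Felmer and A. Quaas. Superlinear elliptic equation for fully nonlinear operators without growth restrictions for the data. *Proc. Edinb. Math. Soc.* 53 (2010), 125–141.

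[Eke74] I. Ekeland. On the variational principle. *J. Math. Anal. Appl.* 47 (1974), 324–353.

[GKLV16] G. Galise, S. Koike, O. Ley and A. Vitolo. Entire solutions of fully nonlinear elliptic equations with a superlinear gradient term. arXiv:1506.06994.

[GT01] D. Gilbarg and N. S. Trudinger. *Elliptic partial differential equations of second order*. Springer, 2001.

[Hel99] S. Helgason. *The Radon transform*, second edition. Birkhäuser, 1999.

[Lax56] P. D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. *Comm. Pure Appl. Math.* 9 (1956), 747–766.

[LLW26] C.-L. Lin, Y.-H. Lin and J.-N. Wang. An inverse source problem for a fully nonlinear elliptic equation. arXiv:2606.06431.

[Mal56] B. Malgrange. Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution. *Ann. Inst. Fourier* 6 (1956), 271–355.

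[Man85] Runge property and multiplicity of solutions for elliptic equations in $\mathbb R^N$ with a monotone nonlinearity. *Manuscripta Math.* 54 (1985), 165–185.

[Mil74] K. Miller. Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with Hölder continuous coefficients. *Arch. Rational Mech. Anal.* 54 (1974), 105–117.

[Nar68] R. Narasimhan. *Analysis on real and complex manifolds*. North-Holland, 1968.

[Neč66] J. Nečas. Sur les normes équivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivité des formes formellement positives. In *Équations aux dérivées partielles*, Presses de l'Université de Montréal, 1966.

[Nir53] L. Nirenberg. On nonlinear elliptic partial differential equations and Hölder continuity. *Comm. Pure Appl. Math.* 6 (1953), 103–156.

[NV11] N. Nadirashvili and S. Vlăduţ. Singular solutions of Hessian fully nonlinear elliptic equations. *Adv. Math.* 228 (2011), 1718–1741.

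[Pli63] A. Pliś. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. *Bull. Acad. Polon. Sci.* 11 (1963), 95–100.

[PT26] D. M. Pellegrino and E. V. Teixeira. Runge approximation for the $p$-Laplace equation. arXiv:2612.35857.

[RS19] A. Rüland and M. Salo. Quantitative Runge approximation and inverse problems. *Int. Math. Res. Not.* (2019), 6216–6234.

[SS14] L. Silvestre and B. Sirakov. Boundary regularity for viscosity solutions of fully nonlinear elliptic equations. *Comm. Partial Differential Equations* 39 (2014), 1694–1717.

[Tal66] G. Talenti. Equazioni lineari ellittiche in due variabili. *Matematiche (Catania)* 21 (1966), 339–376.
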